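\documentclass[12pt]{amsart}
\usepackage{amssymb}
\begin{document}

\title{Universality for Counts of Singular Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\K{{\mathcal K}}
\def\Se{{\mathcal S}}
\def\La{{\mathcal P}}
\def\val{{\rm val}}
\def\ctop{c_{\rm top}}
\def\FG{{\rm FP}^{\rm GCC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\section{Introduction}

How hard is it to count the curves with a given singularity? Fix a topological type of plane curve singularity, recorded by its Enriques diagram $D$. Take a general linear system of plane curves of large degree $d$, of the dimension in which finitely many members have a point of this type, and let $N(D,d)$ be their number. For example, a net contains $12(d-1)(d-2)$ cuspidal curves. Once the infinitely near points are fixed the conditions are linear, and Russell \cite{Ru} used this to write the count as a Chern number on the closure of a family of ideals in a Hilbert scheme. She evaluated such numbers when the closure is dominated by a projective bundle or a bundle of toric surfaces, and noted that already in the latter case she had no algorithm for the Chern classes.

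It is now known that the count is given, for every type and on every surface, by a universal polynomial in Chern numbers \cite{Ka,LT,Re}. These polynomials have been found in small codimension \cite{KP,Ka,BM}. Kerner \cite{Ke} computed them directly for the types he calls linear, and gave a degeneration procedure that treats other types one at a time. No general formula or efficient algorithm has emerged.

We show that the general problem is exactly as hard as counting the solutions of an arbitrary system of polynomial equations. Given any system with integer coefficients, we construct in polynomial time diagrams $D_j$, degrees $d_j$ and rational numbers $\lambda_j$ such that its set $X$ of complex solutions has Euler characteristic
$$\chi(X)=\sum_j\lambda_j\,N(D_j,d_j)$$
(Theorem~\ref{euler}). If $X$ is finite, this is the number of solutions. Together with a converse reduction, this shows that counting curves with one prescribed singular point is complete for the class $\FG$ of B\"urgisser and Cucker (Theorem~\ref{complete}). In particular it is $\#{\rm P}$-hard, even when the multiplicities are written in unary. There is also a consequence that rests on no hypothesis from complexity theory. For every large prime $\ell$ there is a diagram, of size polynomial in $\log\ell$, whose count in characteristic $\ell$ differs from its count in characteristic zero (Theorem~\ref{primes}). Thus no formula can be valid in all characteristics that are merely polynomially large compared with the singularity.

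These results are in the spirit of the universality theorems of Mn\"ev \cite{Mn} and Vakil \cite{Va}, but they concern a different phenomenon. Vakil finds arbitrary singularities on special families of plane curves. Here the linear systems are as ample as one likes, the equisingular families are irreducible and of the expected dimension, and the universality lies in their degrees.

In section 3 we show that the counts determine the Thom polynomial of every singularity. In section 4 we construct diagrams whose Thom polynomials, restricted to a line, are Chern numbers on the closure of a configuration space in a product of Hilbert schemes. Spaces of this kind were studied by Russell \cite{Ru} and \'Evain \cite{Ev}. Restriction to a germ with symmetry is the device of Rim\'anyi \cite{Ri}, and the approximate roots of Abhyankar and Moh \cite{AM} let us control the closure of the stratum near that germ. In section 5 we extract from these Chern numbers the number of realizations of a configuration of parabolas, and make such configurations do arithmetic in the manner of von Staudt. Interpolation is used throughout, as in Valiant \cite{Vl}. Section 6 contains the main theorems, and the last section gives examples in which a closed formula does exist. Our hard diagrams have many branches, and we prove nothing about irreducible singularities or about a single series such as $A_k$.

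\section{Preliminaries}

Let $K$ be an algebraically closed field and let $R=K[[x,y]]$, with maximal ideal $\m$. By a \emph{diagram} we mean a minimal Enriques diagram with one root \cite{KP,KPT}. Over $\C$ these are the topological types of reduced singular germs. The size $|D|$ of a diagram is the sum of its weights.

For a cluster $\K$ of points infinitely near the origin with diagram $D$, let $I(\K)$ be the ideal of germs going through $\K$ with the weights as virtual multiplicities. We use the following standard facts \cite{Ca,KPT}. The ideal $I(\K)$ is complete and contains $\m^{|D|}$. A general member of it has diagram $D$ and cluster $\K$. The clusters with diagram $D$ form an irreducible family, with one parameter for each free point other than the origin.

\vspace{.1in}
\noindent{\bf Definition:} For $b>|D|$, let $X(D)\subset R/\m^b$ be the closure of the union of the spaces $I(\K)/\m^b$, and let $c$ be its codimension. Let a three-dimensional torus act so that the coefficient of $x^iy^j$ has weight $u-it_1-jt_2$. The \emph{Thom polynomial} $\tau_D(u,t_1,t_2)$ is the equivariant class of $X(D)$. It is homogeneous of degree $c$ and independent of $b$. Put
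$$N(D)=\tau_D(1,0,0)=\deg X(D).$$

Thus $N(D)$ is the number of curves with a singularity of type $D$ at a given point, in a general linear system of dimension $c$ and degree at least $b$. Letting the point move gives the count of the introduction.

\begin{lemma}\label{moving}
Let $K=\C$ and $d\ge 2|D|+2$. Then
$$N(D,d)=\int_{\P^2\times\P^{c-2}}\tau_D(H+dL,t_1,t_2),$$
where $L,H$ are the hyperplane classes and $t_1,t_2$ are the Chern roots of $T\P^2$. Consequently
$$c(c-1)N(D)=N(D,d+2)-2N(D,d+1)+N(D,d).$$
\end{lemma}

\noindent{\bf Proof:} Take $b=|D|+1$. Forms of degree $d$ have independent jets modulo $\m^b$ at any two points. Hence a general $\P^{c-2}$ meets the bundle of varieties $X(D)$ over $\P^2$ transversally at general points, and no member has two such points. This gives the integral. It is quadratic in $d$ with leading coefficient $\binom c2N(D)$. $\square$

\vspace{.1in}
Suppose a torus acts on a vector space with no zero weights. The \emph{equivariant multiplicity} of an invariant subvariety is its class divided by the product of the weights. It does not depend on the embedding and is preserved by finite birational equivariant maps \cite[\S4]{Br}.

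We also recall approximate roots \cite{AM}. Over a ring in which $e$ is invertible, a monic polynomial $f(z)$ of degree $em$ is uniquely of the form
\begin{equation}\label{root}
f=G^e+H_2G^{e-2}+\dots+H_e,
\end{equation}
with $G$ monic of degree $m$ and $\deg H_i<m$. The coefficients of $G$ and the $H_i$ are polynomials in those of $f$. To find $G$, expand $f$ in powers of any monic $G_0$ of degree $m$, and let $H_1$ be the coefficient of $G_0^{e-1}$. Replacing $G_0$ by $G_0+H_1/e$ lowers the degree of $H_1$, so finitely many such replacements lead to $G$.

\vspace{.1in}
\noindent{\bf Definition:} Say that a quantity depending on some input is \emph{expressed by counts} if an algorithm produces, in time polynomial in the size of the input, diagrams $D_j$ and rational numbers $\lambda_j$ such that the quantity equals $\sum\lambda_jN(D_j)$ over every $K$ whose characteristic is zero or larger than all weights of the $D_j$. The algorithm does not depend on $K$. Weights are written in unary, so the $|D_j|$ are polynomially bounded.

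\vspace{.1in}
Rational linear algebra and interpolation of polynomial size take polynomial time, and we use them freely. In each construction below, the characteristic is assumed to be zero or larger than the weights that occur.

\section{Conditions Along the Exceptional Divisor}

We recover $\tau_D$ from the counts of diagrams that contain $D$ at an infinitely near point. Fix $b=|D|+1$ and integers $n\ge0$, $k\ge1$, and put
$$m=(k+3)b,\qquad M=(n+1)m,\qquad d_j=m+j(n+1).$$

\noindent{\bf Definition:} Let $D[n,k]$ be the diagram of the following cluster. The origin has weight $M$. On its exceptional divisor $E$ there are $n$ points of weight $m$ and one point $p_0$ of weight $(k+1)b$. Writing $E_i$ for the exceptional divisor of $p_i$, let $p_1=E\cap E_0$ and $p_{i+1}=E_0\cap E_i$ for $1\le i\le k$. The points $p_1,\dots,p_k$ have weight $b$. Finally, a cluster with diagram $D$ is rooted at $p_{k+1}$, with no point of its first neighborhood on $E_0$ or $E_k$.

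\vspace{.1in}
The proximity inequalities hold because $M\ge nm+(k+2)b$ and the root of $D$ has weight less than $b$.

Take coordinates $x,y$ at $p_0$ with $E=\{y=0\}$. Then $X=x^{k+1}/y^k$ and $Y=y/x$ are coordinates at $p_{k+1}$. A germ $g$ goes through $p_0,\dots,p_k$ exactly when $g/(x^by^{kb})$ is regular at $p_{k+1}$, and this quotient is then its virtual transform. Such germs form a monomial ideal $J_k$.

For $i+j<b$, the expression $x^by^{kb}X^iY^j$ is a monomial in $x,y$ of degree less than $m$. Every monomial of degree at least $m$ lies in $x^by^{kb}(X,Y)^b$. So the virtual transform is a linear surjection
$$J_k/(x,y)^m\rightarrow K[X,Y]/(X,Y)^b.$$
Let $X'\subset K[x,y]/(x,y)^m$ be the preimage of $X(D)$. It is irreducible, and it is invariant under units and under coordinate changes preserving $E$. Its class is
$$\tau'=\tau_D\big(u-bt_1-kbt_2,\ (k+1)t_1-kt_2,\ t_2-t_1\big)\prod_{x^iy^j\notin J_k}(u-it_1-jt_2).$$

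\begin{lemma}\label{twist}
The number $N(D[n,k])$ is the coefficient of $h^n\omega$ in
$$\tau'\big(1-mh+m\omega,\ 2\omega,\ -h-(n+1)\omega\big)\prod_{j=0}^{m-1}\big(1-(m-j)h\big)^{-d_j-1}.$$
\end{lemma}

\noindent{\bf Proof:} Write a germ of multiplicity at least $M$ at the origin as $\sum_j f_j$, with $f_j$ a binary form of degree $M+j$. Its virtual transform is $\sum f_jy^j$, where $y$ is the fiber coordinate on the blow-up. Let $A\in\P^n$ be a binary form of degree $n$. If $A$ has distinct roots, the transform has multiplicity at least $m$ at each of them exactly when
$$f_j=A^{m-j}g_j\quad (j<m),\qquad \deg g_j=d_j.$$
These conditions define a subbundle $\mathcal E$ of the trivial bundle of jets over all of $\P^n\times\P^1$, where the second factor parametrizes $p_0$. Let $h$ and $\omega$ be the hyperplane classes, and set the weight of scalar multiplication equal to $1$. Then the class of $\mathcal E$ is the product displayed in the lemma.

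Send a point of $\mathcal E$ to the jet of $g=\sum_{j<m}g_jy^j$ at $p_0$, modulo $(x,y)^m$. This is a surjection of vector bundles, since $d_j\ge m$. The coefficient of $x^iy^j$ lies in a line bundle of class
$$1-(m-j)h+(d_j-2i)\omega.$$
Hence the preimage $\mathcal X\subset\mathcal E$ of the bundle of varieties $X'$ is irreducible, and its class is the whole expression in the lemma.

Where $A(p_0)\ne0$, the transform $\sum f_jy^j$ has the same jet as $A^m\sum_{j<m} g_j(y/A)^j$. This differs from $g$ by a unit and a coordinate change preserving $E$. Therefore $\mathcal X$ maps properly onto $X(D[n,k])$. For a general point of $\mathcal X$, the form $f_0$ is the product of $A^m$, the $(k+2)b$-th power of the linear form vanishing at $p_0$, and a reduced form, all pairwise coprime. The three exponents are distinct and invertible in $K$. So $f_0$ determines $(A,p_0)$, also to first order, and the map is birational. Pushing forward gives the lemma. $\square$

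\begin{proposition}\label{thom}
The coefficients of $\tau_D$ are expressed by counts, with $|D|$ as the size of the input.
\end{proposition}

\noindent{\bf Proof:} Write $\tau_D=\sum_{r=0}^cu^{c-r}\tau_r(t_1,t_2)$, so that $\tau_0=N(D)$ and $c\le|D|^2$. For $1\le r\le c$, apply Lemma~\ref{twist} with $n=r-1$, and put $\xi=-h-(r+2)\omega$. It shows that $N(D[r-1,k])$ is the sum of an explicit linear combination of the coefficients of $\tau_0,\dots,\tau_{r-1}$ and the coefficient of $h^{r-1}\omega$ in $\tau_r(2\omega-k\xi,\xi)$. With $\gamma(w)=\tau_r(w,1)$, the latter coefficient is
$$(-1)^r\big(r(r+2)\gamma(-k)-2\gamma'(-k)\big).$$
The operator $\gamma\mapsto r(r+2)\gamma-2\gamma'$ is invertible on rational polynomials of degree at most $r$. So the values $k=1,\dots,r+1$ determine $\tau_r$. We obtain an invertible block triangular linear system of polynomial size. Its entries are computed by arithmetic in $\Q[h,\omega]/(h^r,\omega^2)$, and the diagrams $D[r-1,k]$ have size polynomial in $|D|$. $\square$

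\section{Vector Bundles on Configuration Spaces}

Let $s\ge3$, and let $\La$ be a finite set of labels with a surjection $v:\La\to\{1,\dots,s\}$. Let $Y=\A^s\times\A^{\La}$, with coordinates $z_1,\dots,z_s$ and $w_\rho$ for $\rho\in\La$. A point of $Y$ gives labelled points $(z_{v(\rho)},w_\rho)$ on $s$ vertical lines in the $(z,w)$-plane. Fix nonempty subsets $A_1,\dots,A_g$ of $\La$, among which are all the singletons.

\vspace{.1in}
\noindent{\bf Definition:} Where the labelled points are distinct, each $A\in\{\La,A_1,\dots,A_g\}$ gives a point of ${\rm Hilb}^{|A|}(\A^2)$. Let $C$ be the closure of the graph in the product of $Y$ with these Hilbert schemes. It is proper and birational over $Y$. Let $V(A)$ be the tautological bundle of rank $|A|$ on $C$.

Give $z$ and $w$ the weights $\alpha$ and $\beta$, and normalize $V(A)\otimes\chi$ so that the function $z^lw^j$ has weight $\chi-l\alpha-j\beta$. Let $\int_C$ denote equivariant pushforward to $Y$ followed by division by $\alpha^s\beta^{|\La|}$. Put
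$$\Psi(\chi_0,\dots,\chi_g)=\int_C\ctop(V(\La)\otimes\chi_0)\prod_{\gamma=1}^g\ctop(V(A_\gamma)\otimes\chi_\gamma).$$
This is a polynomial in the $\chi$'s, with coefficients in $\Q[\alpha^{\pm1},\beta^{\pm1}]$.

\vspace{.1in}
We now construct a diagram that computes $\Psi$. Choose $\mu\ge|\La|$, an integer $q\ge3$, and distinct integers $j_1,\dots,j_g$ between $1$ and $q-2$. Put $e=q(q-1)$ and $p=s\mu e$. Let $J\subset K[[x,\eta]]$ be the complete monomial ideal whose Newton polygon has the vertices
$$x^{j(j+1)/2}\eta^{e-qj},\qquad 0\le j\le q-1.$$
Let $\varphi_i$ be the least exponent with $x^{\varphi_i}\eta^{e-i}\in J$. Let $\val_\theta$ be the monomial valuation with $\val_\theta(x)=1$ and $\val_\theta(\eta)=\theta$. The edges of the polygon correspond to $\theta=1/q,\dots,(q-1)/q$. Hence a germ lies in $J$ exactly when its value is at least $\val_\theta(J)$ for every irrational $\theta\in(0,1)$.

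For $\rho\in\La$, obtain $J_\rho$ from $J$ by deleting the vertex monomial numbered $j_\gamma$ for every $\gamma$ with $\rho\in A_\gamma$. Deleting extreme points preserves convexity, so $J_\rho$ is a complete ideal. Its polygon has the same endpoints as that of $J$ and lies above it, so its edges also correspond to values $\theta\in(0,1)$. If $x=0$ is an exceptional curve, it follows that all base points of $J$ or $J_\rho$ after the first are satellites, and that these ideals do not depend on the choice of $\eta$. Because the singletons occur among the $A_\gamma$, the ideals $J_\rho$ differ from each other and from $J$.

\vspace{.1in}
\noindent{\bf Definition:} Let $D$ be the diagram of the following cluster. The origin has weight $p$. There are $s$ points of weight $\mu e$ in its first neighborhood, with exceptional curves $E_1,\dots,E_s$. On each $E_v$ there are $\mu$ free points, of which some are labelled by the elements $\rho$ with $v(\rho)=v$. At the point labelled $\rho$ we place the weighted base points of $J_\rho$, and at each unlabelled point those of $J$, taking $x=0$ to be $E_v$.

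\vspace{.1in}
The proximity relations at the origin and in the first neighborhood are equalities, and $|D|$ is polynomial in $s,\mu,q$.

We will study $X(D)$ near the germ $y^p$. Put $z=y/x$. Dividing by $x^p$ identifies the Weierstrass polynomials in $y$ of degree and multiplicity $p$ with the monic polynomials $f\in K[[x]][z]$ of degree $p$. Write $f$ in the form (\ref{root}), with $\deg G=s\mu$.

Given $z_1,\dots,z_s$, put $P=\prod(z-z_v)$. Every $H\in K[[x]][z]$ has a unique expansion
$$H=\sum_{j,k}a_{jk}(z)P^jx^k,\qquad\deg a_{jk}<s.$$
Let $\nu(H)$ be the least $j+k$ that occurs. When $\nu(H)\ge n$, call $\sum_{j+k=n}a_{jk}(z)w^j$ the form of $H$ in degree $n$. Put
$$n_1=\mu,\qquad n_i=\mu i+\varphi_i\quad(2\le i\le e).$$
Let $\bar G$ be the form of $G$ in degree $n_1$, and $\bar H_i$ the form of $H_i$ in degree $n_i$, when these are defined.

If the $z_v$ are distinct, then $\nu(H)$ is the least multiplicity of $H$ at the points $(0,z_v)$. In that case $x$ and $w=P/x$ are coordinates along the free part of $E_v$. There $H/x^n$ restricts on $E_v$ to the form of $H$ in degree $n$, evaluated at $z=z_v$.

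\begin{lemma}\label{blocks}
Let the $z_v$ be distinct, and choose distinct points $w_{v1},\dots,w_{v\mu}$ on each $E_v$. The following are equivalent.
\begin{enumerate}
\item $\nu(f)\ge\mu e$, and $f/x^{\mu e}\in J$ at each of the $s\mu$ points.
\item $\nu(G)\ge\mu$, $\bar G(z_v,w)=\prod_l(w-w_{vl})$ for every $v$, and $\nu(H_i)\ge n_i$ for $2\le i\le e$.
\end{enumerate}
When they hold and $j\ge1$, the vertex monomial numbered $j$ has coefficient zero in $f/x^{\mu e}$ at $w_{vl}$ exactly when $\bar H_{qj}(z_v,w_{vl})=0$.
\end{lemma}

\noindent{\bf Proof:} At the point $w_{vl}$ put $\eta=w-w_{vl}$, and let $\theta\in(0,1)$ be irrational. Assume (2). Then $\nu(f)\ge\mu e$, and $G/x^\mu$ has initial term a nonzero multiple of $\eta$ for $\val_\theta$. So the term $H_iG^{e-i}/x^{\mu e}$ has value at least $\varphi_i+(e-i)\theta\ge\val_\theta(J)$, which gives (1). Choose $\theta$ so that the vertex $j$ is the only monomial of least value in $J$. Then only the term $i=qj$ can contribute to its coefficient, and the contribution is a nonzero multiple of $\bar H_{qj}(z_v,w_{vl})$. This proves the last assertion.

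Now assume (1). By Lagrange interpolation, choose a monic $G_0$ of degree $s\mu$ satisfying the conditions on $G$ in (2). Expand $f=\sum_{i=0}^eH_iG_0^{e-i}$ with $H_0=1$ and $\deg H_i<s\mu$. At each of the $s\mu$ points we have
$$\val_\theta(G_0)=\mu+\theta,\qquad\val_\theta(H_i)\ge\nu(H_i).$$
The lowest form of a nonzero $H_i$ has degree less than $\mu$ in $w$ and less than $s$ in $z$. It therefore cannot vanish at all $s\mu$ points, and the inequality is an equality at one of them.

The numbers $\nu(H_i)+(e-i)(\mu+\theta)$, for $H_i\ne0$, are distinct because $\theta$ is irrational. Their minimum is therefore the value of $f$ at one of the points. By (1),
$$\nu(H_i)-\mu i+(e-i)\theta\ge\val_\theta(J)$$
for all $i$ and $\theta$. Hence $\nu(H_i)\ge\mu i+\varphi_i$. In particular $\nu(H_1)>\mu$, so $G_0+H_1/e$ satisfies the same conditions as $G_0$. Repeating this replacement leads to the approximate root $G$ and proves (2). $\square$

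\begin{theorem}\label{restriction}
Put $\alpha=t_2-t_1$, $\beta=s\alpha-t_1$ and
$$\chi(j)=qj\mu\beta-\tfrac12j(j+1)t_1.$$
Then
$$\tau_D(pt_2,t_1,t_2)=\Theta_0\,\Theta_1\,\Psi\big(\mu\beta,\chi(j_1),\dots,\chi(j_g)\big),$$
where $\Theta_0$ and $\Theta_1$ are the following products of nonzero linear forms, all indices being nonnegative:
$$\Theta_0=\prod_{i+j<p}(pt_2-it_1-jt_2),$$
$$\Theta_1=\prod_{i=1}^e\ \prod_{\substack{l<s,\ j<\mu\\ j+k<n_i}}\big((i\mu s-js-l)\alpha-kt_1\big).$$
\end{theorem}

\noindent{\bf Proof:} Work modulo $\m^b$ with $b$ large. Let $\Se$ be the affine space of monic polynomials of degree $p$ in $z$ over $K[x]/(x^{b-p})$. By Weierstrass preparation, the open subset of $\m^p/\m^b$ where $y^p$ has nonzero coefficient is the product of $\Se$ with a group of units. The variety $X(D)$ lies in $\m^p/\m^b$ and is invariant under units, and the subtorus $u=pt_2$ fixes $y^p$. Hence $X(D)\cap\Se$ is the closure of the set of $f\in\Se$ going through a cluster with diagram $D$, and
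$$\tau_D(pt_2,t_1,t_2)=\Theta_0\,[X(D)\cap\Se].$$

Over $\A^s$, the coefficients of the expansions of $G-P^\mu$ and of the $H_i$ are coordinates on $\A^s\times\Se$. Let $W$ be the space of these coefficients. The coefficient of $z^lP^jx^k$ in $H_i$ has weight $(i\mu s-js-l)\alpha-kt_1$, and the same holds for $G$ with $i=1$. These are also the weights of $\Se$. The conditions $\nu(G)\ge n_1$ and $\nu(H_i)\ge n_i$ cut out a coordinate subspace of $W$, of class $\Theta_1$. On it, the coefficient of $z^lw^j$ has weight $\mu\beta-l\alpha-j\beta$ in $\bar G$, and weight $\chi(j_\gamma)-l\alpha-j\beta$ in $\bar H_{qj_\gamma}$.

Let $Z\subset C\times W$ be defined by these conditions, together with the vanishing of $\bar G$ in $V(\La)$ and of $\bar H_{qj_\gamma}$ in $V(A_\gamma)$ for every $\gamma$. Every subscheme parametrized by $C$ is annihilated by $P(z)$ and by $\prod_\rho(w-w_\rho)$. Since $\mu\ge|\La|$, the monomials $z^lw^j$ with $l<s$ and $j<\mu$ span every fiber of every tautological bundle. The vanishing conditions involve disjoint sets of coordinates, because the $j_\gamma$ are distinct. So $Z$ is an affine bundle over $C$. It is irreducible and reduced, and its class is $\Theta_1$ times the integrand defining $\Psi$.

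At a general point of $Z$ the $z_v$ are distinct and each $\bar G(z_v,w)$ has distinct roots. By Lemma~\ref{blocks}, the map $Z\to\Se$ is therefore dominant onto $X(D)\cap\Se$. On $Z$ we have $f(0,z)=P^{\mu e}$, so the $z_v$ are integral over the coordinate ring of $\Se$. Hence so are the coordinates of $W$, and so are the $w_\rho$, which are roots of the monic polynomials $\bar G(z_{v(\rho)},w)$. Thus the image of $Z$ in $Y\times W$ is finite over $X(D)\cap\Se$.

This finite map is birational. A general $f$ determines its cluster, and the distinct ideals $J_\rho$ determine the labels of the points and hence of the directions. Moreover, $\mu e$ is invertible in $K$ and the roots of $P$ and $\bar G(z_v,w)$ are simple, so the map is unramified at a general point. Comparing equivariant multiplicities gives $[X(D)\cap\Se]=\Theta_1\Psi$. $\square$

\section{Some Configurations of Parabolas}

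\noindent{\bf Definition:} A \emph{pattern} $\Pi$ consists of a surjection $v:\La\to\{1,\dots,s\}$ with $s\ge3$ and of triples $A_1,\dots,A_g\subset\La$, each lying on three different lines, where $g=s+|\La|-4$. Let $\psi_\gamma$ be the leading coefficient of the parabola $w=cz^2+az+b$ through the points of $A_\gamma$. The functions $\psi_\gamma$ on $Y$ are invariant under the four-dimensional group $\Gamma$ of transformations
$$(z,w)\mapsto(tz+\zeta,\ t^2w+Atz+B),$$
which acts freely where the $z_v$ are distinct. Let $\delta(\Pi)$ be the degree of the rational map $\psi:Y/\Gamma\dashrightarrow\A^g$. This includes the inseparable degree, and is zero if $\psi$ is not dominant. The size of $\Pi$ is $|\La|$.

\vspace{.1in}
For a pattern we form $C$ as in section 4, using the triples and all the singletons.

\begin{lemma}\label{parabola}
At $\alpha=1$, $\beta=2$, $\chi=2$ we have
$$\int_C\prod_{\gamma=1}^gc_3(V(A_\gamma)\otimes\chi)=2^{g-1}\delta(\Pi).$$
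\end{lemma}

\noindent{\bf Proof:} Introduce coordinates $c_\gamma,a_\gamma,b_\gamma$ of weights $0,1,2$. The polynomials $w-c_\gamma z^2-a_\gamma z-b_\gamma$ give an equivariant section of $\bigoplus V(A_\gamma)\otimes\chi$ over $C\times\A^{3g}$. If a subscheme of length three lies on such a parabola, then $1,z,z^2$ is a basis of its coordinate ring. So the zero scheme of the section lies over the open subset $C^\circ\subset C$ where this is a basis for every $\gamma$. Over $C^\circ$ the equations determine $(c_\gamma,a_\gamma,b_\gamma)$, and the zero scheme is the graph of a morphism. It is therefore irreducible and reduced, and it represents the integrand.

Restrict to general values of the $c_\gamma$. The resulting fiber is empty or of pure dimension four. By a dimension count, none of its components lies over the locus where two lines or two labelled points coincide. Its cycle is thus a sum of $\delta(\Pi)$ closures of $\Gamma$-orbits, counted with multiplicity. Push this cycle forward to $Y\times\A^{2g}$, whose weights are all positive.

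Each orbit has a representative with $z_1=0$ and $z_2=1$. The orbit map extends to a polynomial map from the space $\A^4$ of all $(t,\zeta,A,B)$, which has weights $1,1,1,2$. It sends the coefficients $a,b$ of a parabola with leading coefficient $c$ to
$$a'=ta-2c\zeta+A,\qquad b'=c\zeta^2-ta\zeta+t^2b-A\zeta+B.$$
We recover $\zeta$ and $t$ from the images of $z_1,z_2$, and then $A$ and $B$ from $a'$ and $b'$. So this map is a closed embedding, and the orbit closure has equivariant multiplicity $1/2$. The weights of $\A^{2g}$ have product $2^g$, and the lemma follows. $\square$

\begin{proposition}\label{patterns}
The number $\delta(\Pi)$ is expressed by counts.
\end{proposition}

\noindent{\bf Proof:} Apply Theorem~\ref{restriction} to the triples and the singletons. Give the triple $A_\gamma$ the vertex $j_\gamma=\kappa+\lambda\gamma$, where
$$1\le\kappa\le3g+1,\qquad1\le\lambda\le6g+1.$$
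Give the singletons fixed distinct vertices beyond all of these, and fix a sufficiently large $q$, of polynomial size. Let $\mu$ run from $|\La|$ to $2|\La|$.

By Proposition~\ref{thom}, the coefficients of all the resulting Thom polynomials are expressed by counts. Exact division by the known nonzero polynomial $\Theta_0\Theta_1$ is a linear operation. Perform it, and then set $t_1=s-2$ and $t_2=s-1$. This gives $\alpha=1$, $\beta=2$ and
$$\chi(j)=2\mu qj-\tfrac12(s-2)j(j+1).$$
Since $\mu\ge s$, these numbers are positive and strictly increasing for $1\le j<q$. The bundle of a singleton is trivial, so it contributes a factor $\chi(j)$, which we divide out. We have now expressed by counts the numbers
$$\int_C\ctop(V(\La)\otimes2\mu)\prod_{\gamma=1}^gc_3\big(V(A_\gamma)\otimes\chi(\kappa+\lambda\gamma)\big).$$

The space $C$ does not depend on $\kappa,\lambda,\mu$. The integral is a polynomial of degree at most $6g$ in $\lambda$, so we may interpolate to $\lambda=0$. The result is a polynomial of degree at most $3g$ in $\chi(\kappa)$, known at $3g+1$ distinct arguments, so we may interpolate to the argument $2$. What remains is a polynomial of degree at most $|\La|$ in $2\mu$. Its coefficient in degree $|\La|$ is the integral of Lemma~\ref{parabola}. $\square$

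\vspace{.1in}
Let $F=(F_0,\dots,F_n)$ be forms of degree $d\ge1$ in $n+1\ge2$ variables, with integer coefficients and not all zero in $K$. They define a rational map $\P^n\dashrightarrow\P^n$. Let $H$ and $h$ be the hyperplane classes of its source and target. The \emph{projective degrees} of $F$ are the intersection numbers $d_k(F)=h^kH^{n-k}$ on its graph. In particular $d_n(F)$ is the degree of the map. The size of $F$ is $n+d$ plus the sum of the absolute values of its coefficients.

\begin{proposition}\label{circuit}
For integers $a\ge1$ and $\lambda\ge ad$ one can construct a pattern $\Pi_{a,\lambda}$, in time polynomial in $a$, $\lambda$ and the size of $F$, with the following property. The number $\delta(\Pi_{a,\lambda})$ is a polynomial in $(a,\lambda)$ of total degree at most $n+1$, and the coefficient of $a^k\lambda^{n-k}$ is $n(n+1-k)\,d_k(F)$.
\end{proposition}

\noindent{\bf Proof:} We use $n+3$ vertical lines: a left line, a right line, and lines $z=z_0,\dots,z_n$. We begin with points $o_L$ and $\iota$ on the left line and $o_R$ on the right line. Using $\Gamma$, put $o_L$ at $(0,0)$ and $o_R$ at $(1,0)$. Set
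$$\xi_i=z_i/(1-z_i),\qquad r_i=\xi_i/\xi_0,$$
so that $r_0=1$. Define the \emph{value} $[\rho]$ of a labelled point to be $w_\rho$ on the left line, $\xi_0w_\rho$ on the right line, and $w_\rho/(1-z_i)$ on line $i$. Let $\theta=[\iota]$.

Every triple will consist of a left point $\rho_L$, a right point $\rho_R$, and a point $\rho_M$ on some line $i$. For such a triple, the equation $\psi=c$ reads
\begin{equation}\label{gate}
[\rho_M]=[\rho_L]+r_i[\rho_R]-cz_i.
\end{equation}
A \emph{step} adds one new point, and one triple consisting of it and two old points. We allow a new right point only when $i=0$. Then (\ref{gate}) gives the new value as a combination of old values with coefficients $\pm1,\pm r_i$, plus a term $\pm cz_i$ which we call an \emph{error}.

Ignore the errors for a moment. A step using $o_R$ copies a value from the left line to line $i$, or back. A step using $o_L$ copies a value from line $0$ to the right line. Given left points with values $U$ and $U'$, we can therefore copy $U'$ to the right line and produce a left point with value $U+r_iU'$ or $U-r_iU'$. Taking $U=0$ gives multiplication by $r_i$, and taking $i=0$ gives addition and subtraction.

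Put $F_{n+1}=0$. For each $j=0,\dots,n+1$ we build a circuit, and different circuits share only the three initial points.
\begin{enumerate}
\item Produce a left point with value $F_j(r)^a\theta$, multiplying $a$ times by $F_j(r)$, one monomial at a time.
\item For each pair $0\le i,l\le n$, create a point on line $i$ from $o_L$ and $o_R$. Its value is the error $-cz_i$. Copy it to the left line, multiply it $\lambda$ times by $r_l$, and add it to the result so far.
\item Create a point on line $0$ from $o_L$ and $o_R$. Add one closing triple, made of this point, $o_R$, and the result of (2).
\end{enumerate}
There are $|\La|-3$ steps and $n+2$ closing triples, so $g=s+|\La|-4$ as required.

Now restore the errors, and eliminate the values of the new points in order. The equations $\psi_\gamma=c_\gamma$ reduce to
\begin{equation}\label{closing}
F_j(r)^a\theta+\sum_{\gamma\text{ in circuit }j}c_\gamma e_\gamma=0,\qquad 0\le j\le n+1.
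\end{equation}
Each $e_\gamma$ is some $z_i$ times an integer polynomial in $r$ of degree at most $\lambda$. By (2), every circuit has all the functions $\pm z_ir_l^\lambda$ among its $e_\gamma$.

Let $B$ be a projective birational model of the space of $(z_0,\dots,z_n)$ on which $[z_0:\dots:z_n]$, $[r_0:\dots:r_n]$ and $[F_0(r):\dots:F_n(r)]$ are morphisms. Let $\sigma,H,h$ be the corresponding pullbacks of hyperplane classes. The functions $z_ir_l^\lambda$ generate an invertible subsheaf $\mathcal L$ of the function field, of class $\sigma+\lambda H$. Since $r_0=1$, every $e_\gamma$ is a section of $\mathcal L$. Hence the sums in (\ref{closing}) define a surjection $\O^g\to\mathcal L^{\oplus(n+2)}$.

Let $\Lambda\subset\O^{n+2}$ be the line subbundle generically spanned by $(F_j(r)^a)_j$. It has class $-ah$. Eliminating $\theta$ from (\ref{closing}) identifies $Y/\Gamma$ birationally with the total space of the kernel of the surjection
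$$\O^g\rightarrow Q=\mathcal L\otimes(\O^{n+2}/\Lambda),$$
and identifies $\psi$ with its projection to $\A^g$. The rank of $Q$ is $n+1=\dim B$. The degree of this projection is therefore
$$\delta(\Pi_{a,\lambda})=\int_Bc_{n+1}(Q)=\sum_{k=0}^{n+1}a^kh^k(\sigma+\lambda H)^{n+1-k}.$$
The coefficient of $a^k\lambda^{n-k}$ is $(n+1-k)h^kH^{n-k}\sigma$.

The variety $B$ maps onto the graph of $F$. The generic fiber is the rational curve on which $r$ is constant, and on it $z_i=r_i\xi_0/(1+r_i\xi_0)$. These $n+1$ functions of $\xi_0$ have distinct simple poles and one common simple zero, so $\sigma$ has degree $n$ on the fiber. Thus $h^kH^{n-k}\sigma=n\,d_k(F)$. $\square$

\section{Universality}

\begin{theorem}\label{main}
The projective degrees of a rational map $F:\P^n\dashrightarrow\P^n$ with integer coefficients are expressed by counts. That is, in time polynomial in the size of $F$ one can find diagrams $D_j$ and rational numbers $\lambda_{kj}$ such that
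$$d_k(F)=\sum_j\lambda_{kj}N(D_j),\qquad 0\le k\le n,$$
over every algebraically closed field whose characteristic is zero or exceeds the weights of the $D_j$, and over which $F\ne0$.
\end{theorem}

\noindent{\bf Proof:} In Proposition~\ref{circuit}, let $a$ run from $1$ to $n+2$, and let $\lambda$ run through $n+2$ consecutive integers starting at $(n+2)d$. Interpolation expresses each $d_k(F)$ linearly in the numbers $\delta(\Pi_{a,\lambda})$. Now apply Proposition~\ref{patterns}. $\square$

\begin{theorem}\label{euler}
Given polynomials with integer coefficients defining $X\subset\C^m$, one can find in polynomial time diagrams $D_j$, degrees $d_j\ge2|D_j|+2$ and rational numbers $\lambda_j$ such that
$$\chi(X)=\sum_j\lambda_jN(D_j,d_j).$$
\end{theorem}

\noindent{\bf Proof:} Introducing a variable for each intermediate result in the evaluation of the polynomials replaces $X$ by an isomorphic variety. So we may assume that its equations $g_1,\dots,g_r$ have degree at most two and bounded coefficients. Let $U\subset\C^{m+r}$ be the set where $\sum y_ig_i(x)\ne1$. The fiber of $U$ over a point of $X$ is $\C^r$. Over any other point of $\C^m$ it is the complement of a hyperplane, which has Euler characteristic zero. Hence $\chi(U)=\chi(X)$.

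Put $n=m+r$. Then $U=\P^n\setminus\{f=0\}$, where $f$ is the product of the equation of the hyperplane at infinity and the homogenization of $\sum y_ig_i-1$. For every nonconstant complex form $f$ one has
$$\chi\big(\P^n\setminus\{f=0\}\big)=\sum_{k=0}^n(-1)^kd_k({\rm grad}\,f)$$
by \cite[Theorem 2.1]{Al}; see also \cite{DP}. Our gradient map has polynomial size. The theorem follows from Theorem~\ref{main} and Lemma~\ref{moving}. $\square$

\vspace{.1in}
Let $\FG$ be the class of functions computable in polynomial time by a Turing machine with an oracle for the number of complex solutions of a system of integer polynomial equations \cite{BC}. It contains $\#{\rm P}$. Computing the degree of a complex affine variety given by integer equations lies in this class \cite{BC}. Computing its Euler characteristic is complete for this class under polynomial time Turing reductions \cite{BCL}.

\begin{theorem}\label{complete}
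Over $\C$, with the weights of $D$ written in unary, each of the following problems is $\FG$-complete under polynomial time Turing reductions: computing $N(D)$, computing $N(D,d)$ for $d\ge2|D|+2$, and computing $\tau_D$. In particular, each is $\#{\rm P}$-hard.
\end{theorem}

\noindent{\bf Proof:} The three problems are equivalent by Lemma~\ref{moving} and Proposition~\ref{thom}. They are hard by Theorem~\ref{euler}. It remains to compute $N(D)$ from degrees of explicit varieties.

Order the vertices of $D$. At each point of a cluster, use coordinates in which the exceptional curves through the point are coordinate axes. On a dense set of clusters, the passage to each successor is a substitution $(x,y)\mapsto(x,x(y+\beta))$ or $(x,y)\mapsto(xy,y)$. Here $\beta$ is a variable for a free point and is zero for a satellite. Introduce inverses for those $\beta$ and $\beta-\beta'$ that must be nonzero for the points to be free and distinct. Introduce also variables for the coefficients of $f\in R/\m^{|D|+1}$ and of its truncated virtual transforms.

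The substitutions and the multiplicity conditions give polynomially many explicit equations. They define an irreducible affine variety $\mathcal X$, which is a vector bundle over an open set of ordered clusters. It dominates $X(D)$ with degree $|{\rm Aut}\,D|$. This is the order of the automorphism group of a labelled rooted tree, and is computable in polynomial time.

Let $b_1,b_2,\dots$ be all the coordinates on $\mathcal X$, let $f_1,f_2,\dots$ be the coefficients of $f$, and put $b_0=f_0=1$. For $k\ge1$, embed $\mathcal X$ by the products $b_if_j^k$. The image is a graph over $\mathcal X$, so it again has explicit equations. Its degree is $(H+kH')^{\dim\mathcal X}$, where $H$ and $H'$ are the hyperplane classes belonging to the $b_i$ and the $f_j$ on the closure of $\mathcal X$ in a product of two projective spaces. The leading coefficient of this polynomial in $k$ is $|{\rm Aut}\,D|\,N(D)$, and we find it by interpolation. $\square$

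\begin{theorem}\label{primes}
There is a constant $C_0$ with the following property. For every sufficiently large prime $\ell$ there is a diagram $D$ with $|D|\le(\log\ell)^{C_0}$ such that $N(D)$ takes different values over $\overline{\mathbb F}_\ell$ and over $\C$.
\end{theorem}

\noindent{\bf Proof:} Write $\ell=\sum_{i=0}^n\epsilon_i2^i$ in binary, and put
$$F_0=\sum_i\epsilon_ix_i,\qquad F_i=x_i-2x_{i-1}\quad(1\le i\le n).$$
This linear map has size $O(\log\ell)$ and determinant $\pm\ell$. So $d_n(F)$ is $1$ over $\C$ and $0$ over $\overline{\mathbb F}_\ell$. The diagrams $D_j$ of Theorem~\ref{main} have size at most $(\log\ell)^{C_0}$, which is less than $\ell$ when $\ell$ is large. The same formula $d_n(F)=\sum\lambda_{nj}N(D_j)$ then holds over both fields, so some $N(D_j)$ must differ. $\square$

\section{Examples}

The diagrams of section 4 have free points only in the first two neighborhoods of the origin. With one neighborhood fewer there is a closed formula, of the kind found in \cite{Ru} and \cite{Ke}, and it does not depend on the characteristic once this exceeds the multiplicity.

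Suppose that the only free points of $D$, other than the root, are points $p_1,\dots,p_s$ of the first neighborhood, and let $M$ be the weight of the root. Then $I(\K)$ is homogeneous. Its part of degree $M+j$ consists of the forms vanishing to an order $n_{jv}$ at each $p_v$, where $n_{jv}$ depends only on $D$. These spaces form a vector bundle over all of $(\P^1)^s$. As in Lemma~\ref{twist}, $|{\rm Aut}\,D|\,N(D)$ is the coefficient of $\omega_1\cdots\omega_s$ in
$$\prod_{j\ge0}\Big(1-\sum_vn_{jv}\omega_v\Big)^{-(M+j+1-\sum_vn_{jv})}.$$

For the cusp this product is $(1-2\omega)^{-1}$, and for the tacnode it is $(1-2\omega)^{-1}(1-\omega)^{-3}$. So $N(D)$ is $2$ and $5$ respectively. The codimensions are $4$ and $5$, and Lemma~\ref{moving} gives the leading terms $12d^2$ and $50d^2$, in agreement with \cite{Ru}.

No such formula survives one neighborhood further. For the map in the proof of Theorem~\ref{primes}, the degree $d_n(F)$ is a fixed linear combination of coefficients of Thom polynomials of the diagrams of section 4. Hence one of these Thom polynomials already changes in characteristic $\ell$.

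\end{document}
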